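\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=30mm]{geometry}

\newcommand\Cx{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\vv{\mathbb{V}}
\newcommand\bP{\mathbb{P}}
\newcommand\sA{\mathscr{A}}
\newcommand\sB{\mathscr{B}}
\newcommand\sC{\mathscr{C}}
\newcommand\sE{\mathscr{E}}
\newcommand\sF{\mathscr{F}}
\newcommand\sG{\mathscr{G}}
\newcommand\sN{\mathscr{N}}
\newcommand\sO{\mathscr{O}}
\newcommand\sW{\mathscr{W}}
\newcommand\cH{\mathcal{H}}
\newcommand\rH{\mathrm{H}}
\newcommand\oR{\mathbf{R}}
\newcommand\oB{\mathbf{B}}
\newcommand\ten{\otimes}
\newcommand\hten{\hat{\otimes}}
\newcommand\pd{\partial}
\newcommand\db{\bar{\partial}}
\newcommand\co{\colon}
\newcommand\per{\mathrm{per}}
\newcommand\alg{\mathrm{alg}}
\newcommand\an{\mathrm{an}}
\newcommand\hol{\mathrm{hol}}
\newcommand\dR{\mathrm{dR}}
\newcommand\Hod{\mathrm{Hod}}
\newcommand\Tw{\mathrm{Tw}}
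\newcommand\RH{\mathrm{RH}}
\newcommand\End{\mathrm{End}}
\newcommand\Hom{\mathrm{Hom}}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-commutative Riemann--Hilbert and twistor equivalences]{Non-commutative Riemann--Hilbert and twistor equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pridham's Riemann--Hilbert map and twistor comparison, with non-commutative dg coefficients, are fully faithful for smooth projective varieties. For every smooth proper variety, we show that the Riemann--Hilbert map is an equivalence on Banach dg algebras and on all commutative coefficients. It is an amplitude-preserving equivalence on all dg algebras with free entire functional calculus exactly when some vector bundle has a non-zero rapidly decreasing holomorphic section on the universal cover. For linear fundamental groups, this means virtual nilpotence. With locally Banach coefficients, the whole analytic twistor functor is obtained by gluing algebraic functors, and it has perfect cotangent complexes for every compact complex manifold.
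\end{abstract}

\maketitle

\section*{Introduction}

The Betti, de Rham and twistor moduli functors of a complex variety $X$ make sense with non-commutative coefficients. Pridham \cite{Pri} constructs them on complete locally multiplicatively convex dg algebras $B$, and on the closely related dg algebras with free entire functional calculus (FEFC-DGAs). He obtains a Riemann--Hilbert map
\[
 \RH_B\co \per^{X,\dR,\alg}(B)\to \per^{X,\oB}(B)
\]
from algebraic perfect complexes with flat hyperconnection to local systems of perfect $B$-modules. His main theorem on twistor functors \cite[Theorem 5.51]{Pri} compares an analytic functor with one glued from algebraic pieces along $\RH$. For projective $X$ he proves that both comparisons are fully faithful. Essential surjectivity is obtained only for special coefficients \cite[Remark 5.29]{Pri}, and perfectness of the analytic cotangent complex is reduced to a finiteness condition at each point.

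More is known for commutative coefficients, locally on the base. Porta \cite{Por} and Holstein--Porta \cite{HP} show that the de Rham and Betti stacks have equivalent analytifications, and \cite{KTY} studies the resulting derived twistor stack. There are also GAGA theorems over very general commutative bases \cite{CS,Wan}. A non-commutative algebra offers no base on which to localise, and it can parametrise local systems of all ranks at once. The answer then turns out to depend on the fundamental group.

Our main result is Theorem \ref{RHthm}, for any smooth proper $X$. The map $\RH_B$ is an equivalence if $B$ is Banach, or if $B_0$ satisfies a polynomial identity. It is an equivalence in each amplitude for \emph{all} FEFC-DGAs if and only if some vector bundle on $X$ acquires, on the universal cover, a non-zero holomorphic section decaying faster than every exponential. This holds when $\pi_1X$ is virtually nilpotent, and it forces $\pi_1X$ to be amenable, so for linear $\pi_1X$ it is equivalent to virtual nilpotence. For a curve, $\RH$ is an equivalence of functors on FEFC-DGAs precisely when the genus is at most $1$.

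Theorem \ref{twistorthm} then strengthens the twistor theorem. Projectivity is relaxed to properness. For locally Banach coefficients, gluing the hypersheaves associated to the algebraic functors gives the entire analytic twistor functor. For the same coefficients, the finiteness condition for cotangent complexes holds locally at every point, on every compact complex manifold. The questions we leave open are in Remark \ref{openrmk}.

\medskip
Section \ref{finsn} proves a finiteness theorem with Banach dg coefficients. Section \ref{GAGAsn} deduces GAGA from it and prepares the passage to Fr\'echet algebras. That passage needs a vanishing theorem uniform over all flat Banach bundles, which is the subject of Section \ref{coversn}. The two main theorems are proved in Sections \ref{RHsn} and \ref{twistorsn}.

\subsection*{Notation}

Varieties are connected and complex. Our dg algebras are unital, associative and concentrated in non-negative chain degrees, with differential $\delta$. Modules are right modules unless stated otherwise. Tensor products of objects of derived categories are derived, and Koszul signs are left implicit.

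We write $\per(A)$ for the dg category of perfect $A$-modules. For a sheaf $\sC$ of dg algebras, $\oR\Gamma(Y,\per(\sC))$ is the dg category of locally perfect $\sC$-modules. A \emph{finite cell module} is a dg module with underlying graded module $V\ten A$, for a finite-dimensional graded space $V$. If $P$ is perfect, then $P\oplus P[1]$ is quasi-isomorphic to a finite cell module, namely the cone of the projector complementary to $P$ on a finite cell module having $P$ as a homotopy retract.

A perfect module $P$ with dual $P^{\vee}$ has \emph{amplitude} $[a,b]$ if $\rH_iP=0$ for $i<a$ and $\rH_iP^{\vee}=0$ for $i<-b$. For sheaves we use homology sheaves. Amplitude $[0,0]$ means being (locally) a retract of a finite free module, and sheaves of this amplitude are called vector bundles.

\section{Finiteness with Banach coefficients}\label{finsn}

\begin{definition}
A \emph{dg seminorm} on a dg algebra is a seminorm in each degree, satisfying $\|ab\|\le\|a\|\|b\|$, $\|1\|=1$ and $\|\delta a\|\le\|a\|$. As in \cite{Pri}, a \emph{complete LDMC} dg algebra is one which is complete for a family of dg seminorms. It is \emph{Fr\'echet} if the family can be taken countable, and \emph{Banach} if one norm suffices.

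A \emph{complete left $B$-module} is a left dg module consisting of complete locally convex spaces, with continuous differential and jointly continuous action in each degree.
\end{definition}

Any non-zero seminorm for which multiplication and $\delta$ are bounded is equivalent to a dg seminorm: pass to the operator seminorm of left multiplication, then to $\|a\|+\|\delta a\|$.

For a complex manifold $Y$ and a complete $M$, write $\sO^{\hol}_Y(M)$ and $\sA_Y^{p,q}(M)$ for the sheaves of $M$-valued holomorphic functions and smooth forms. Global forms are $A^{p,q}(Y,M)=A^{p,q}(Y)\hten M$. The local Dolbeault homotopies are continuous and linear, so $\sA^{0,\bullet}_Y(M)$ resolves $\sO^{\hol}_Y(M)$. If $M$ is Fr\'echet, then $\sO^{\hol}_Y(M)$ is acyclic on polydiscs, because $-\hten M$ preserves exact sequences of nuclear Fr\'echet spaces.

For the rest of this section, $Y$ is compact and $B$ is Banach.

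\begin{lemma}\label{ellipticlemma}
Take a finite-dimensional graded space $V$ and a Maurer--Cartan element $\mu$ of $(\End(V)\ten A^{0,\bullet}(Y,B),\db+\delta)$. Fix $p$, and for a complete left $B$-module $M$ set
\[
 C(M):=(V\ten A^{p,\bullet}(Y,M),\ \db+\delta+\mu).
\]
Then $C(B)$ is a perfect $B$-module, and $C(B)\ten_BM\to C(M)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Choose a Hermitian metric, with $\db$-Laplacian $\Delta$ on $A^{p,\bullet}(Y)$. For $\Lambda>0$, let $A_{\Lambda}$ be the finite-dimensional sum of the eigenspaces with eigenvalue at most $\Lambda$. Write $i$ for its inclusion and $\varpi$ for the orthogonal projection, and set $h:=\db^*\Delta^{-1}(1-i\varpi)$. Then
\[
 \varpi i=1,\qquad 1-i\varpi=\db h+h\db,\qquad h^2=0,\quad hi=0,\quad \varpi h=0.
\]
On Sobolev completions, $h\co H^s\to H^{s+1}$ is bounded, and $h$ has norm at most $\Lambda^{-1/2}$ on $H^0$. We extend these operators $B$-linearly.

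Set $C^s:=V\ten H^s\hten_{\pi}B$. The maps $C^{s+1}\to C^s$ are injective, as one sees by expanding in eigenforms, and $C(B)=\varprojlim_sC^s$. By nuclearity, $\mu$ lies in the projective tensor product of $A^{0,\bullet}(Y)$ with $\End(V)\ten B$. It therefore acts boundedly on each $C^s$, and submultiplicativity makes the bound independent of the degree. Choose $\Lambda$ so large that $\|h\mu\|<1$ on $C^0$. Then $1+h\mu$ is invertible on $C^0$, and the identity
\[
 (1+h\mu)^{-1}=\sum_{j<s}(-h\mu)^j+(-h\mu)^s(1+h\mu)^{-1}
\]
shows that it has a continuous inverse on each $C^s$, hence on $C(B)$.

This invertibility is the only hypothesis of the homological perturbation lemma in the form of \cite{Cra}. Thus
\[
 i':=(1+h\mu)^{-1}i,\qquad h':=(1+h\mu)^{-1}h,\qquad \varpi':=\varpi(1-\mu h')
\]
give a deformation retraction of $C(B)$ onto the finite cell module
\[
 P:=(V\ten A_{\Lambda}\ten B,\ \db+\delta+\varpi\mu i').
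\]

A continuous $B$-linear map $f\co N\hten B\to N'\hten B$ induces a continuous map $f_M\co N\hten M\to N'\hten B\hten_{\pi}M\to N'\hten M$, with $f_M(xm)=f(x)m$. The products $xm$ span a dense subspace, so the identities defining our deformation retraction pass to $M$. Hence $C(M)$ retracts onto $P\ten_BM$, compatibly with the map in the statement.
\end{proof}

Recall from \cite[\S 4.1]{Pri} that for an algebra $C^{\bullet}$ in double complexes, one sets $D_*\per(C):=\holim_{n\in\Delta}\per(D^nC)$, where $D$ is cosimplicial denormalisation. By \cite[Lemma 4.7]{Pri}, this is the dg category of perfect $C^0$-modules with flat hyperconnection, which can be regarded as filtered modules over the total complex of $C$. That lemma also shows that a hyperconnection can be transferred to any cofibrant model of the underlying $C^0$-module.

\begin{lemma}\label{normalformlemma}
Let $\sC$ be $(\sA_Y^{0,\bullet}(B),\db)$, or $(\sA_Y^{\bullet}(B),\lambda\pd+\db)$ for a central element $\lambda\in B_0$. For every $\sN\in\oR\Gamma(Y,D_*\per(\sC))$, the object $\sN\oplus\sN[1]$ receives a filtered quasi-isomorphism from some $V\ten\sC$, with $V$ finite-dimensional and with differential twisted by a Maurer--Cartan element of $\End(V)\ten\Gamma(Y,\sC)$.
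\end{lemma}
\begin{proof}
On sheaves of modules over the smooth functions, $\Gamma(Y,-)$ is exact and faithful. Since $Y$ is compact, it also preserves direct sums. Each $D^n\sC$ receives a ring homomorphism from the smooth functions, so it is a compact generator of its derived category of sheaves of modules. That category is therefore the derived category of $\Gamma(Y,D^n\sC)$. Locally perfect modules are compact in it, so correspond to perfect modules.

Taking the limit over $n$ gives $\oR\Gamma(Y,D_*\per(\sC))\simeq D_*\per(\Gamma(Y,\sC))$. Now transfer the hyperconnection on $\sN\oplus\sN[1]$ to a finite cell model of its underlying module.
\end{proof}

\begin{proposition}\label{finprop}
If $\sE$ is a locally perfect $\sO_Y^{\hol}(B)$-module, then $\oR\Gamma(Y,\sE)$ is a perfect $B$-module. For every complete left $B$-module $M$, the natural map
\[
 \oR\Gamma(Y,\sE)\ten_BM\to\oR\Gamma(Y,\sE\ten_{\sO^{\hol}_Y(B)}\sO^{\hol}_Y(M))
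\]
is a quasi-isomorphism.
\end{proposition}
\begin{proof}
Both statements pass to retracts, so we may replace $\sE$ by a K-flat model of $\sE\oplus\sE[1]$. Lemma \ref{normalformlemma} gives a filtered quasi-isomorphism $(V\ten\sA_Y^{0,\bullet}(B),\db+\delta+\mu)\to\sE\ten_{\sO^{\hol}_Y(B)}\sA_Y^{0,\bullet}(B)$. It induces a map
\[
 (V\ten\sA_Y^{0,\bullet}(M),\db+\delta+\mu)\to\sE\ten_{\sO^{\hol}_Y(B)}\sA_Y^{0,\bullet}(M).
\]
Each graded piece of this map is a quasi-isomorphism of K-flat $\sA^0_Y(B)$-modules tensored with $\sA_Y^{0,q}(M)$, so the map is a quasi-isomorphism. Its source consists of fine sheaves and has global sections $C(M)$, and Lemma \ref{ellipticlemma} applies.
\end{proof}

\begin{remark}
Elliptic theory over operator algebras goes back to Mishchenko and Fomenko \cite{MF}, and the description of coherent complexes by $\db$-superconnections is due to Block \cite{Blo}. The closest result to Proposition \ref{finprop} is the Grauert theorem of Antweiler and Block \cite{AB} for Fr\'echet--Fredholm dg algebras, which rests on Fredholm theory for bounded complexes over Banach algebras. We use an explicit retraction because it accommodates unbounded $B$ and gives base change to all complete modules.
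\end{remark}

\section{Comparing algebraic and analytic coefficients}\label{GAGAsn}

Fix a smooth proper variety $X$. For a complete LDMC dg algebra $B$, write $\per^{X,\alg}(B)$ for locally perfect $\sO_X\ten B$-modules in the Zariski topology, and $\per^{X,\an}(B)$ for locally perfect $\sO_X^{\hol}(B)$-modules. Call an object of the latter \emph{algebraic} if it lies in the essential image of analytification.

\subsection{Banach algebras}

By \cite[Theorem 3.1.1 and Lemma 3.4.1]{BvdB}, the quasi-coherent derived category of $X$ has a perfect generator $\sG$, and $\sG\boxtimes\sG$ is then a generator on $X\times X$. As $X$ is smooth, the structure sheaf $\sO_{\Delta}$ of the diagonal lies in the thick subcategory generated by $\sG\boxtimes\sG$. Likewise $\sG\ten B$ is a compact generator for quasi-coherent $\sO_X\ten B$-modules, so it generates $\per^{X,\alg}(B)$ as a thick subcategory.

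\begin{proposition}\label{GAGAprop}
The functor $\per^{X,\alg}(B)\to\per^{X,\an}(B)$ is fully faithful, with thick essential image. It is an equivalence if $B$ is Banach.
\end{proposition}
\begin{proof}
It is enough to check full faithfulness on $\sG\ten B$. For $\sF:=\sG^{\vee}\ten\sG$, the map in question is
\[
 \oR\Gamma(X,\sF)\ten B\to\oR\Gamma(X^{\an},\sF^{\an})\ten B\to\oR\Gamma(X^{\an},\sF^{\an}\ten_{\sO^{\hol}_X}\sO^{\hol}_X(B)).
\]
The first arrow is a quasi-isomorphism by classical GAGA for proper varieties. The second is so by Proposition \ref{finprop}, applied to the Banach algebra $\Cx$ and the module $B$. The image is thick because the source is idempotent complete.

Now let $B$ be Banach and take $\sE\in\per^{X,\an}(B)$. For $K$ perfect on $X\times X$, set $\Phi_K\sE:=\oR p_{2*}(p_1^*\sE\ten K^{\an})$, where $p_1^*$ extends scalars to $\sO^{\hol}_{X\times X}(B)$. This is exact in $K$. Local co-ordinates form a regular sequence on Banach-valued holomorphic functions, so $\Phi_{\sO_{\Delta}}\sE\simeq\sE$. It thus suffices to show that $\Phi_{\sG\boxtimes\sG}\sE$ is algebraic.

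Put $\sE':=\sE\ten\sG^{\an}$. For a polydisc $U\subset X^{\an}$, put $M:=\Gamma(U,\sO_X^{\hol}(B))$. The projection formula for $p_1$ and Proposition \ref{finprop} give
\[
 \oR\Gamma(X^{\an}\times U,p_1^*\sE')\simeq\oR\Gamma(X^{\an},\sE'\ten_{\sO_X^{\hol}(B)}\sO_X^{\hol}(M))\simeq\oR\Gamma(X^{\an},\sE')\ten_BM,
\]
naturally in $U$. Hence $\Phi_{\sG\boxtimes\sG}\sE$ is the analytification of $\sG\ten\oR\Gamma(X^{\an},\sE')$, which is perfect by the same proposition.
\end{proof}

The use of generators and the diagonal in algebraisation arguments is familiar from \cite{TV,Hal,Wan}.

For a central element $\lambda\in B_0$, the Hodge categories of \cite[\S 5]{Pri} are
\begin{align*}
 \per^{X,\Hod,\alg}(B,\lambda)&:=\oR\Gamma(X,D_*\per(\Omega_X^{\bullet}\ten B,\lambda\pd)),\\
 \per^{X,\Hod,\an}(B,\lambda)&:=\oR\Gamma(X^{\an},D_*\per(\Omega_X^{\bullet,\hol}(B),\lambda\pd)).
\end{align*}
Taking $\lambda=1$ and $\lambda=0$ gives the de Rham and Dolbeault categories.

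\begin{corollary}\label{Hodcor}
The functor $\per^{X,\Hod,\alg}(B,\lambda)\to\per^{X,\Hod,\an}(B,\lambda)$ is fully faithful. Its essential image consists of the objects whose underlying $\sO^{\hol}_X(B)$-module is algebraic. In particular, it is an equivalence if $B$ is Banach.
\end{corollary}
\begin{proof}
The functor is the limit over $n\in\Delta$ of analytification on locally perfect $D^n(\Omega_X^{\bullet}\ten B)$-modules. The ideals $D^n(\Omega_X^{\ge j}\ten B)$ give a finite filtration whose graded pieces are finite sums of copies of $\Omega^j_X\ten B$. For locally perfect modules $P,Q$ with reductions $\bar P,\bar Q\in\per^{X,\alg}(B)$, this filters $\oR\Hom(P,Q)$ by sums of the complexes $\oR\Hom(\bar P,\bar Q\ten\Omega^j_X)$. The same holds analytically, so Proposition \ref{GAGAprop} gives full faithfulness for each $n$.

A limit of fully faithful functors is fully faithful, and an object lies in its image exactly when every component does. The $n$th component is obtained from the zeroth by extension of scalars along $D^0\to D^n$, so it is algebraic if the zeroth is.
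\end{proof}

\subsection{Fr\'echet algebras}\label{frechetsn}

Let $B$ be Fr\'echet. Choose an increasing sequence of dg seminorms defining its topology, with Banach completions $B^{(k)}$, and set
\[
 \widehat{\per}{}^X(B):=\holim_k\per^{X,\alg}(B^{(k)}).
\]
By Proposition \ref{GAGAprop}, each $\sE\in\per^{X,\an}(B)$ determines an object $\hat E=(E_k)_k$ of this category. We will use the Mittag-Leffler theorem: $\varprojlim^1$ vanishes on a tower of Fr\'echet spaces whose transition maps are continuous with dense image.

\begin{lemma}\label{limitlemma}
The functor $\sE\mapsto\hat E$ is fully faithful. Thus $\sE$ is algebraic if and only if $\hat E$ lies in the image of $\per^{X,\alg}(B)$, and that image is a thick subcategory.
\end{lemma}
\begin{proof}
Mittag-Leffler on polydiscs gives $\sO^{\hol}_X(B)\simeq\holim_k\sO^{\hol}_X(B^{(k)})$. Tensoring with a locally perfect module preserves homotopy limits, and so does $\oR\Hom(\sE,-)$.
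\end{proof}

\begin{lemma}\label{splitlemma}
If $\hat P,\hat K\in\holim_k\per(B^{(k)})$ have amplitude $[0,0]$ at every level, then every morphism $\hat K\to\hat P[1]$ is null-homotopic.
\end{lemma}
\begin{proof}
Write $A_k:=B_0^{(k)}$, $M_k:=\rH_0P_k$ and $M'_k:=\rH_0K_k^{\vee}$. The Milnor sequence identifies the group of homotopy classes with $\varprojlim^1_k(M_k\ten_{A_k}M'_k)$. These groups need not carry Hausdorff topologies, so we cover them by Banach spaces.

Each $M_k$ is finitely generated over $A_k$, and is generated by the image of $M_{k+1}$. Given a surjection $F_k\to M_k$ from a finite free module, the image of $M_{k+1}\times_{M_k}F_k$ therefore generates $F_k$. Choose finitely many elements of this fibre product whose projections generate $M_{k+1}$ over $A_{k+1}$ and $F_k$ over $A_k$. Let $F_{k+1}$ be the free $A_{k+1}$-module on them. Since $A_{k+1}\to A_k$ has dense image, so does $F_{k+1}\to F_k$.

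Construct left modules $F'_k\to M'_k$ in the same way. Then $\{F_k\ten_{A_k}F'_k\}_k$ is a tower of Banach spaces with dense transition maps, surjecting onto $\{M_k\ten_{A_k}M'_k\}_k$. The result follows because $\varprojlim^1$ is right exact.
\end{proof}

\section{Flat Banach bundles and the universal cover}\label{coversn}

Let $\tilde X$ be the universal cover of $X^{\an}$, with deck group $G=\pi_1X$. Lift a Riemannian metric from $X^{\an}$, fix $x_0\in\tilde X$, and write $|x|:=\mathrm{dist}(x_0,x)$ and $|\gamma|:=|\gamma x_0|$. Up to constants, $|\gamma|$ is word length. We can thus fix $\kappa>0$ with $\sum_{\gamma\in G}e^{-\kappa|\gamma|}<\infty$.

\begin{definition}\label{decaydef}
Say that $X$ \emph{has rapidly decreasing sections} if there are an algebraic vector bundle $F$ on $X$ and a non-zero holomorphic section $s$ of its pullback to $\tilde X$ such that
\[
 \sup_{x\in\tilde X}|s(x)|e^{R|x|}<\infty\quad\text{for all }R>0.
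\]
Here the norm comes from any Hermitian metric on $F$ over $X^{\an}$.
\end{definition}

The model is an ample line bundle on an abelian variety, whose pullback has a section with Gaussian norm.

For the rest of this section, $X$ is projective of dimension $d$. We fix a very ample bundle $\sO(1)$, and use its curvature form $\omega$ as K\"ahler metric.

\subsection{Uniform vanishing}

For a representation $W$ of $G$ by bounded operators on a Banach space, write $\sW$ for the sheaf of holomorphic sections of the associated flat bundle.

\begin{definition}
For $1\le r\le\infty$, say that $X$ is \emph{$r$-regular} if there is an integer $m_0$ such that $\rH^q(X^{\an},\sW(m))=0$ for all $q>0$, all $m\ge m_0$ and all Banach representations $W$ of dimension at most $r$. For $r=\infty$ there is no restriction on $W$.
\end{definition}

\begin{example}\label{simpsonex}
Simpson proves that the vector bundles of a given rank admitting a flat connection form a bounded family \cite[I \S 3, II \S 6]{Sim}. By Serre vanishing, every $X$ is thus $r$-regular for all finite $r$.
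\end{example}

\begin{lemma}\label{weightlemma}
If $X$ has rapidly decreasing sections, there is a constant $a$ with the following property. For every $R>0$ there is a smooth function $\phi_R$ on $\tilde X$ such that $\phi_R(x)+R|x|$ is bounded and $i\pd\db\phi_R\ge-a\omega$.
\end{lemma}
\begin{proof}
Take $(F,s)$ as in Definition \ref{decaydef}, and a compact set $K\subset\tilde X$ whose translates cover $\tilde X$. For large $n$, the $n$-jet of $s$ has no zero on $K$, and it decreases rapidly by Cauchy's estimates. The jet bundle $J^nF$ is a subbundle of some $\sO(a)^{N}$. We may therefore assume that $F=\sO(a)^N$ and that $s$ has no zero on $K$. Set
\[
 \phi_R(x):=\log\sum_{\gamma\in G}e^{-R|\gamma|}|s(\gamma^{-1}x)|^2.
\]
The sum is the squared norm of a nowhere vanishing holomorphic section of $\sO(a)\ten\ell^2$. Hence $\phi_R$ is smooth and $i\pd\db\phi_R\ge-a\omega$.

A single term with $\gamma^{-1}x\in K$ bounds $\phi_R(x)+R|x|$ from below. For the upper bound, $|x|\le|\gamma|+|\gamma^{-1}x|$ gives
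\[
 e^{\phi_R(x)+R|x|}\le\sum_{\gamma}e^{R|\gamma^{-1}x|}|s(\gamma^{-1}x)|^2,
\]
and the right-hand side is $G$-invariant and bounded on $K$.
\end{proof}

\begin{proposition}\label{vanishprop}
If $X$ has rapidly decreasing sections, then it is $\infty$-regular.
\end{proposition}
\begin{proof}
Choose $m_0$ with $(m_0-a)\omega+\mathrm{Ric}(\omega)\ge\omega$, and fix $m\ge m_0$. Let $\cH^q_R$ be the Hilbert space of $\sO(m)$-valued $(0,q)$-forms on $\tilde X$ which are square-integrable against $e^{-\phi_R}$, a weight comparable to $e^{R|x|}$. The manifold $\tilde X$ is complete K\"ahler, and with this weight $\sO(m)\ten K_X^{-1}$ has curvature at least $\omega$. By the Andreotti--Vesentini--H\"ormander theorem \cite[Ch.~VIII]{Dem}, for every $R$ and every $q>0$ there is a bounded operator $T\co\cH_R^q\to\cH_R^{q-1}$ with $\db T\alpha=\alpha$ whenever $\db\alpha=0$.

We prove $\rH^q(X^{\an},\sW(m))=0$ for all $W$ simultaneously, by descending induction on $q>0$. For $q>d$ it follows from the Dolbeault resolution. Given $W$, choose $c\ge 0$ such that $\gamma$ acts with norm $O(e^{c|\gamma|})$, and put $R:=2(c+\kappa)$ and $R':=R/2+\kappa$. Let
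\[
 W':=\{f\co G\to W~:~\textstyle\sum_{\gamma}e^{R'|\gamma|}\|f(\gamma)\|<\infty\},
\]
with $G$ acting by left translation of the argument. The map $f\mapsto\sum_{\gamma}\gamma f(\gamma)$ is an equivariant surjection $W'\to W$, split as a map of Banach spaces. By the inductive hypothesis for its kernel, $\rH^q(X^{\an},\sW'(m))\to\rH^q(X^{\an},\sW(m))$ is surjective. We show that it is zero.

Represent a class by a smooth equivariant $\db$-closed form on $\tilde X$ with values in $W'\ten\sO(m)$, and evaluate at $1\in G$. This gives a $\db$-closed form $\alpha$ with values in $W\ten\sO(m)$, all of whose covariant derivatives are $O(e^{-R'|x|})$. The image of the class is represented by the Poincar\'e series
\[
 \Theta\alpha:=\sum_{\gamma}\gamma\cdot(\gamma^{-1})^*\alpha.
\]

Decompose $\alpha$ using a partition of unity formed by the translates of one compactly supported function. Smooth forms with a fixed compact support form a nuclear space, so the piece indexed by $\gamma$ has norm $O(e^{(R/2-R')|\gamma|})$ in $\cH_R^q\hten_{\pi}W$. These norms are summable, so $\alpha\in\cH^q_R\hten_{\pi}W$. Put $\beta:=(T\ten1)\alpha$. Pairing with elements of $W^*$ shows that $\db\beta=\alpha$ as currents.

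On the $\gamma^{-1}$-translate of any fixed compact set, $\beta$ has $L^1$ norm $O(e^{-R|\gamma|/2})$. Hence $\Theta\beta$ converges locally in $L^1$, to an equivariant current with $\db\Theta\beta=\Theta\alpha$. The Dolbeault lemma for currents is also given by continuous linear homotopies, so currents with values in the flat bundle form a fine resolution of $\sW(m)$. The class of $\Theta\alpha$ therefore vanishes.
\end{proof}

\begin{remark}
Weighted $L^2$ estimates on covering spaces, and the translation into Banach bundles on the base, appear in work of Napier \cite{Nap}, L\'arusson \cite{Lar} and Brudnyi \cite{Bru1,Bru2}. Using a multiple of a smoothed distance function as weight makes the required twist grow with $R$. What matters for us is that a single $m_0$ serves for every $R$.
\end{remark}

\subsection{Nilpotence and amenability}

\begin{proposition}\label{nilprop}
If $G$ is virtually nilpotent, then $X$ has rapidly decreasing sections.
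\end{proposition}
\begin{proof}
Vector bundles can be pushed forward along finite \'etale covers, so we may assume that $G$ is torsion-free nilpotent. By Malcev's theorem, it is a cocompact lattice in a simply connected nilpotent Lie group $N$. Choose a basis $\xi_j$ of the Lie algebra $\mathfrak n$ adapted to the lower central series, with weights $w_j\ge1$, and let $t_j$ be the exponential co-ordinates. For a common multiple $M$ of the $w_j$, set
\[
 P:=1+\sum_jt_j^{2M/w_j},\qquad\psi:=P^{1/M}.
\]
Guivarc'h's estimate \cite{Gui} says that the left-invariant distance from the identity is $O(1+\max_j|t_j|^{1/w_j})$, which is $O(\psi^{1/2})$.

By the Campbell--Hausdorff formula, each left-invariant field $\xi_j$ lowers the weighted degree of a polynomial by at least $1$. A polynomial of weighted degree at most $e$ is $O(P^{e/2M})$. The chain rule then shows that all the functions $\xi_k\xi_j\psi$ are bounded. Taking commutators, $\xi_j\psi$ is bounded whenever $w_j\ge2$.

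As $N$ is contractible, there is a smooth equivariant map $f\co\tilde X\to N$, necessarily a quasi-isometry. Let $\theta_j$ be the pullbacks of the left-invariant forms dual to the $\xi_j$. They descend to $X^{\an}$, and $\theta_j=d(t_j\circ f)$ when $w_j=1$. Replacing $f$ by $f\cdot\exp(\sum_{w_j=1}u_j\xi_j)$, for functions $u_j$ on $X^{\an}$, adds $du_j$ to these closed forms. We may thus assume that they are harmonic. Since $X$ is K\"ahler, this gives $\pd\theta_j^{0,1}=0$ for $w_j=1$. Therefore
\[
 \pd\db(\psi\circ f)=\sum_{j,k}(\xi_k\xi_j\psi)(f)\,\theta_k^{1,0}\wedge\theta_j^{0,1}+\sum_{w_j\ge2}(\xi_j\psi)(f)\,\pd\theta_j^{0,1}
\]
is bounded, while $\psi(f(x))\ge c|x|^2$ for some $c>0$.

For large $m$ we can now solve $\db$ in $\sO(m)$ with the weight $e^{\psi\circ f}$, modified to have a non-integrable pole at $x_0$ \cite[Ch.~VIII]{Dem}. Correcting a cut-off local section in this way gives a holomorphic section $s$ on $\tilde X$ with $s(x_0)\ne0$ and $\int|s|^2e^{\psi\circ f}<\infty$. The mean value inequality on balls of fixed radius shows that $s$ has Gaussian decay.
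\end{proof}

\begin{proposition}\label{amenprop}
If $X$ has rapidly decreasing sections, then $G$ is amenable.
\end{proposition}
\begin{proof}
The function $v:=e^{\kappa\phi_R/R}$ is smooth, positive and square-integrable. Taking the trace in Lemma \ref{weightlemma} gives $\mathrm{div}\,\nabla v\ge-(C/R)v$, with $C$ independent of $R$. For compactly supported $\chi$, integration by parts yields
\[
 \int|\nabla(\chi v)|^2\le\frac CR\int\chi^2v^2+\int|\nabla\chi|^2v^2.
\]
Let $\chi$ increase to $1$ with $\sup|\nabla\chi|\to0$, and then let $R\to\infty$. We find that the spectrum of the Laplacian on $\tilde X$ has infimum $0$. By Brooks' theorem \cite{Bro}, this is equivalent to amenability of $G$.
\end{proof}

\section{The Riemann--Hilbert map}\label{RHsn}

Write $\per^{X,\oB}(B)$ for the dg category of $\infty$-local systems of perfect $B$-modules on $X^{\an}$. By \cite[Corollary 5.14]{Pri}, for every complete LDMC dg algebra $B$ there is an equivalence $\per^{X,\oB}(B)\to\per^{X,\dR,\an}(B)$. It sends $\vv$ to an object with underlying module $\vv\ten_B\sO_X^{\hol}(B)$. The map $\RH_B$ is analytification followed by the inverse of this equivalence. By Corollary \ref{Hodcor}, $\vv$ lies in its image exactly when $\vv\ten_B\sO_X^{\hol}(B)$ is algebraic.

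\begin{definition}
Say that $\RH_B$ is an \emph{amplitude-preserving equivalence} if for all $a\le b$ it restricts to an equivalence between the full subcategories of objects of amplitude $[a,b]$.
\end{definition}

This implies that $\RH_B$ is an equivalence. The case $a=b=0$ is the classical form of the correspondence, between flat algebraic vector bundles and local systems of finitely generated projective modules.

\subsection{Algebraising local systems}

\begin{proposition}\label{rankoneprop}
Let $X$ be projective and $r$-regular. Let $B$ be Fr\'echet, and assume that all simple left and right modules over the algebras $B_0^{(k)}$ have dimension at most $r$. If $\vv$ is a local system with fibre $B$, then $\sE:=\vv\ten_B\sO_X^{\hol}(B)$ is the analytification of an algebraic vector bundle.
\end{proposition}
\begin{proof}
We use the notation of \S \ref{frechetsn}. Fix $m\ge m_0$, and consider the object $\hat P$ of $\holim_k\per(B^{(k)})$ with components $P_k:=\oR\Gamma(X,E_k(m))$. A Banach left module $W$ over $B_0^{(k)}$ which is killed by $\delta B_1^{(k)}$ becomes a representation of $G$ via the monodromy $G\to(\rH_0B)^{\times}$. Proposition \ref{finprop} gives
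\begin{equation}\label{testeq}
 P_k\ten_{B^{(k)}}W\simeq\oR\Gamma(X^{\an},\sW(m)).
\end{equation}
Maximal one-sided ideals in a Banach algebra are closed, so simple $\rH_0B^{(k)}$-modules are Banach. We may thus take $W$ to be a simple left module, or the continuous dual of a simple right module. In both cases, $r$-regularity says that \eqref{testeq} is concentrated in degree $0$.

\smallskip
\emph{Step 1: $P_k$ has amplitude $[0,0]$.} If $P_k\ne0$, its lowest non-zero homology group $\rH_jP_k$ is finitely generated, so it has a simple quotient $S$. The evaluation pairing shows that $\rH_j(P_k\ten S^*)=\rH_jP_k\ten_{\rH_0B^{(k)}}S^*$ is non-zero, so $j=0$. Similarly, the lowest non-zero group $\rH_jP_k^{\vee}$ has a simple quotient $W$. This gives a non-zero class in $\rH_{-j}(P_k\ten W)$, so again $j=0$.

\smallskip
\emph{Step 2: there is a finite set $Z\subset X(\Cx)$ such that restriction to $Z$ is injective on $\rH^0(X^{\an},\sW(m))$ for all $W$ of dimension at most $r$.} Through any point $x$ there are $d$ hyperplanes meeting $X$ in a finite scheme. Their Koszul resolution stays exact on tensoring with $\sW^*$, because local co-ordinates form a regular sequence on $\sW^*$. Since $\rH^j(X^{\an},\sW^*(m_0+d-j))=0$ for $1\le j\le d$, the global sections of $\sW^*(m_0+d)$ surject onto the fibre at $x$.

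Choose $Z$ so that no non-zero section of $\sO(m+m_0+d)$ vanishes on $Z$. A non-zero section of $\sW(m)$ pairs with a suitable section of $\sW^*(m_0+d)$ to give a non-zero section of $\sO(m+m_0+d)$. It therefore cannot vanish on $Z$.

\smallskip
\emph{Step 3: $\hat P$ is a retract of a finite free module.} Restriction to $Z$ gives a morphism $\hat P\to\hat Q$, with $\hat Q$ the image of $B^{|Z|}$. By Step 2, $P_k\ten W\to Q_k\ten W$ is injective for each simple left module $W$. The cokernel of $\rH_0Q_k^{\vee}\to\rH_0P_k^{\vee}$ is thus finitely generated with no simple quotient, so it is zero. By Step 1, $P_k\to Q_k$ is then split injective, and its cone $K_k$ has amplitude $[0,0]$. By Lemma \ref{splitlemma}, the connecting map $\hat K\to\hat P[1]$ vanishes, so $\hat P$ is a retract of $\hat Q$.

\smallskip
\emph{Step 4: conclusion.} For $X\subset\bP^N$, take the generator $\sG:=\bigoplus_{m=m_0}^{m_0+N}\sO(m)$. The algebraic transforms $\Phi_K$ commute with extension of coefficients, so they act on $\widehat{\per}{}^X(B)$. Thus $\hat E=\Phi_{\sO_{\Delta}}\hat E$ lies in the thick subcategory generated by $\sG\ten\oR\Gamma(X,\hat E\ten\sG)$. By Step 3, this is a retract of a finite sum of copies of $\sG\ten B$. Lemma \ref{limitlemma} now gives $\sE\simeq E^{\an}$ for some $E\in\per^{X,\alg}(B)$.

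Step 3 and Lemma \ref{limitlemma} for a point show that $\oR\Gamma(X,E(m))$ has amplitude $[0,0]$ for all $m\ge m_0$. The sections of $E$ on the complement of a hyperplane are the colimit of these complexes, so $E$ has no homology sheaves in negative degrees. The same argument applies to the dual local system over $B^{\mathrm{opp}}$, whose algebraisation is $E^{\vee}$ by full faithfulness. Hence $E$ is a vector bundle.
\end{proof}

Any smooth proper $X$ admits a birational morphism $\sigma\co X'\to X$ from a smooth projective variety, which we call a \emph{projective model}. It induces an isomorphism on $\pi_1$, and $\oR\sigma_*\sO_{X'}\simeq\sO_X$.

\begin{proposition}\label{algprop}
Let $X$ be smooth and proper, and $B$ a complete LDMC dg algebra. Assume either that $B_0$ satisfies a polynomial identity or that $X$ has an $\infty$-regular projective model. Then $\RH_B$ is an amplitude-preserving equivalence.
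\end{proposition}
\begin{proof}
Take $\vv$ of amplitude $[a,b]$. By Corollary \ref{Hodcor}, it suffices to find $E\in\per^{X,\alg}(B)$ of amplitude $[a,b]$ with $E^{\an}\simeq\vv\ten_B\sO^{\hol}_X(B)$.

We first reduce to Fr\'echet coefficients. Perfect modules of amplitude $[a,b]$ commute with filtered colimits of dg algebras, and $X^{\an}$ is a finite CW complex. So $\vv$ is defined, with the same amplitude, over a finitely generated dg subalgebra of $B$. On that subalgebra and for large $k$, let $\|-\|_k$ be the supremum of the continuous dg seminorms of $B$ which are at most $k$ on the generators. The completion for these seminorms is Fr\'echet and maps continuously to $B$. By density, its degree $0$ part satisfies every polynomial identity of $B_0$. We may thus assume that $B$ is Fr\'echet.

Next we reduce to rank one. Let $Q=V\ten B$ be a finite cell model for the fibre of $\vv\oplus\vv[1]$, and let $A:=\tau_{\ge0}\End_B(Q)$. Matrix seminorms make $A$ a Fr\'echet dg algebra. The functor $-\ten_AQ$ identifies the spaces of homotopy automorphisms of $A$ and of $Q$. Hence $\vv\oplus\vv[1]\simeq\vv'\ten_AQ$ for a local system $\vv'$ with fibre $A$. Put $\sE':=\vv'\ten_A\sO^{\hol}_X(A)$.

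Suppose that $B_0$ satisfies a polynomial identity. The algebra $A_0$ lies in $\bigoplus_{j\ge0}\End(V)_{-j}\ten B_j$, which is a nilpotent extension of a product of matrix algebras over $B_0$. Matrix algebras over PI algebras are PI \cite{Row}, so $A_0$ satisfies an identity of some degree $n$, and so do its Banach completions. By Kaplansky's theorem \cite{Row}, each primitive quotient of such a completion is central simple, of dimension at most $(n/2)^2$ over its centre. That centre is $\Cx$ by Gelfand--Mazur. So the simple modules have dimension at most $n/2$, and Example \ref{simpsonex} applies.

Under either hypothesis, Proposition \ref{rankoneprop} therefore shows that $\sigma^*\sE'$ is the analytification of a vector bundle $E''$ on a projective model $X'$. The complex $E':=\oR\sigma_*E''$ is perfect, as we can check on a generator. Its image in $\widehat{\per}{}^X(A)$ agrees with that of $\sE'$, because $\oR\sigma_*\sigma^*\simeq\mathrm{id}$. By Lemma \ref{limitlemma}, $\sE'\simeq(E')^{\an}$.

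We claim that $E'$ is a vector bundle. It is one on a dense open set, and it carries a flat hyperconnection by Corollary \ref{Hodcor}. Its lowest non-zero homology sheaf is locally finitely generated over $\sO_X\ten\rH_0A$ and has a connection. If this sheaf were in negative degree, it would vanish generically, so its annihilator in $\sO_X$ would be non-zero. The annihilator is stable under all derivations by the Leibniz rule, so it would be the unit ideal, a contradiction. The same reasoning applies to the dual, proving the claim.

Finally, $E'\ten_AQ$ has amplitude $[a,b+1]$, and its analytification is $(\vv\oplus\vv[1])\ten_B\sO_X^{\hol}(B)$. By Proposition \ref{GAGAprop}, it splits as $E\oplus E[1]$ with $E^{\an}\simeq\vv\ten_B\sO_X^{\hol}(B)$. Both $E$ and $E[1]$ have amplitude $[a,b+1]$, so $E$ has amplitude $[a,b]$.
\end{proof}

\subsection{Obstructions}

Consider the Fr\'echet algebra
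\[
 \Cx\{G\}:=\Big\{\sum_{\gamma\in G}a_{\gamma}\gamma~:~\sum_{\gamma}|a_{\gamma}|e^{R|\gamma|}<\infty\text{ for all }R\Big\},
\]
which is the Arens--Michael envelope of the group algebra. Left multiplication by $G$ defines a \emph{tautological} local system with fibre $\Cx\{G\}$.

\begin{lemma}\label{tautlemma}
If the tautological local system on a smooth proper variety $X$ comes from a flat algebraic vector bundle $E$, then $X$ has rapidly decreasing sections.
\end{lemma}
\begin{proof}
The quasi-coherent sheaf $E$ has a non-zero section on an affine open set, whose complement is the support of a divisor $D$. This extends to a global section of $E(mD)$ for large $m$, and its analytification is non-zero by Proposition \ref{GAGAprop}. We obtain a non-zero equivariant holomorphic section $\tau$ of $\Cx\{G\}\ten\sO(mD)$ on $\tilde X$. If $s$ is the coefficient of $1\in G$, equivariance gives $\tau(x)=\sum_{\gamma}s(\gamma^{-1}x)\gamma$. So $s\ne0$, and boundedness of $\tau$ on compact sets says that $s$ decreases rapidly.
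\end{proof}

The next obstruction does not involve amplitude.

\begin{proposition}\label{obsprop}
Let $W$ be a finite-dimensional representation of $G$. Suppose that the pullback of $\sW$ to some smooth projective curve $C\to X$ is not semistable. Then $\RH_B$ is not essentially surjective for the nuclear Fr\'echet algebra $B:=\prod_{n\ge1}\End(W^{\ten n})$.
\end{proposition}
\begin{proof}
The tensor powers of $W$ define a local system with fibre $B$. Suppose that it is the image of $E$, and let $r:=\dim W$. The perfect $B$-module $\oR\Gamma(C,E|_C)$ is a retract of a finite cell module, with $N$ generators say. Tensoring it with $W^{\ten n}$ gives $\oR\Gamma(C,\sW^{\ten n})$, so $h^0(C,\sW^{\ten n})\le Nr^n$ for all $n$.

On the other hand, $\sW|_C$ has degree $0$ and a subbundle $F$ of positive degree, of rank $tr$ with $0<t<1$. Filter $\sW^{\ten n}|_C$ by the number $j$ of factors lying in $F$. The $j$th graded piece has rank $r^n\binom njt^j(1-t)^{n-j}$ and slope $e(j-tn)$, where $e>0$ is the difference of the slopes of $F$ and $\sW|_C/F$. By the central limit theorem, the subbundle given by $j>tn$ has degree at least $c\,r^n\sqrt n$ for large $n$, with $c>0$. Riemann--Roch gives $h^0(C,\sW^{\ten n})\ge r^n(c\sqrt n-g(C))$, a contradiction.
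\end{proof}

\subsection{The correspondence}

Every FEFC-DGA is quasi-isomorphic to one underlying a complete LDMC dg algebra, and this is how $\RH$ is defined on FEFC-DGAs \cite[Corollaries 3.3 and 5.19]{Pri}. The analogous statement holds for commutative dg algebras with entire functional calculus, or EFC-DGAs \cite[Corollary 1.19]{Pri}.

\begin{theorem}\label{RHthm}
Let $X$ be a smooth proper complex variety.
\begin{enumerate}
\item\label{RH1} For every complete LDMC dg algebra $B$, the functor $\RH_B$ is fully faithful. It is an equivalence if $B$ is Banach. It is an amplitude-preserving equivalence if $B_0$ satisfies a polynomial identity, and hence on all EFC-DGAs.

\item\label{RH2} The following are equivalent:
\begin{enumerate}
\item $\RH$ is an amplitude-preserving equivalence on all FEFC-DGAs;
\item the tautological local system over $\Cx\{\pi_1X\}$ comes from a flat algebraic vector bundle;
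\item $X$ has rapidly decreasing sections;
\item some projective model of $X$ has rapidly decreasing sections.
\end{enumerate}

\item\label{RH3} These conditions hold if $\pi_1X$ is virtually nilpotent, and they imply that $\pi_1X$ is amenable. If $\pi_1X$ is a linear group, they hold if and only if it is virtually nilpotent.

\item\label{RH4} If a finite \'etale cover of $X$ maps onto a curve of genus at least $2$, then $\RH$ is not essentially surjective on FEFC-DGAs. For a curve, $\RH$ is an equivalence on all FEFC-DGAs if and only if the genus is at most $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (\ref{RH1}) combines Corollary \ref{Hodcor} and Proposition \ref{algprop}.

In (\ref{RH2}), (b) is a special case of (a), and it implies (c) by Lemma \ref{tautlemma}. Pulling back the section gives (d). Propositions \ref{vanishprop} and \ref{algprop} show that (d) implies (a).

The first sentence of (\ref{RH3}) follows from Propositions \ref{nilprop} and \ref{amenprop}, applied to a projective model. A finitely generated amenable linear group is virtually solvable by the Tits alternative \cite{Tit}. A solvable fundamental group of a compact K\"ahler manifold is virtually nilpotent by Delzant's theorem \cite{Del}. Applying this to a finite cover of the projective model gives the second sentence.

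For (\ref{RH4}), a curve of genus at least $2$ has a uniformising representation in $\mathrm{SL}_2$. Its flat bundle contains a square root of the canonical bundle, which has positive degree. Pull this flat bundle back to the given cover of $X$, and push it forward to $X$. Proposition \ref{obsprop} then applies, taking for $C$ the normalisation of a curve in the cover which dominates the base curve. In genus at most $1$ the fundamental group is abelian, so (\ref{RH3}) applies.
\end{proof}

\begin{remark}\label{openrmk}
We do not know whether the conditions in (\ref{RH2}) force $\pi_1X$ to be virtually nilpotent without a linearity assumption. A counterexample would have an amenable, non-linear fundamental group. Nor do we know, in dimension greater than $1$, whether $\RH$ can be an equivalence on all FEFC-DGAs without preserving amplitude. By Proposition \ref{obsprop}, every flat bundle on such a variety would be semistable on every curve.
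\end{remark}

\section{The twistor functors}\label{twistorsn}

We recall the constructions of \cite[Definitions 5.46--5.50]{Pri}. They live on the big \'etale site of real Stein spaces $U$ over the analytification of $[\bP^1_{\R}/\mathrm{SO}_2]$, and take as input a hypersheaf $\sB$ of complete LDMC dg $\sO$-algebras. Let $\tilde U\to U$ be the pullback of the \'etale cover $[\mathbb A^1_{\Cx}/\mathbb G_m]$. Let $U^o\subset U$ be the preimage of the open point, and $U^o_{\Cx}$ its complexification.

Write $H^{\alg}$, $H^{\an}$ and $\beta$ for the presheaves given by applying the algebraic Hodge, analytic Hodge and Betti functors of $X$ to $\sB$. The algebro-analytic and analytic twistor functors $\per^{X,\Tw,\alg-\an}(\sB)$ and $\per^{X,\Tw,\an}(\sB)$ are the hypersheafifications of
\begin{equation}\label{glueeq}
 U\mapsto H(\tilde U)\times^h_{\beta(U^o_{\Cx})}\beta(U^o)
\end{equation}
for $H=H^{\alg}$ and $H=H^{\an}$ respectively.

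Call $U$ \emph{standard} if its structure map is lifted to $\mathbb A^1_{\Cx}$, so that $U$ is a complex Stein space with a function $\lambda$. Standard objects cover every object. On them, the $\mathcal C^{\infty}$ twistor functor of a complex manifold $Y$ is the hypersheafification of
\[
 U\mapsto\oR\Gamma(Y,D_*\per(\sA_Y^{\bullet}(\sB(U)),\lambda\pd+\db)).
\]

\begin{definition}
Let $\per^{X,\Tw,\sharp}(\sB)$ be the hypersheaf given by \eqref{glueeq} with $H^{\alg}$ and $\beta$ replaced by their hypersheafifications.
\end{definition}

This is Deligne gluing of the associated analytic stacks. We distinguish it from $\per^{X,\Tw,\alg-\an}$ because hypersheafification need not commute with direct image along $\tilde U\to U$.

\begin{definition}
A hypersheaf $\sB$ of Fr\'echet dg $\sO$-algebras is \emph{locally Banach} if every $U$ has a cover $\{U_i\to U\}$ for which each map $\sB(U)\to\sB(U_i)$ factors continuously through a Banach dg algebra.
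\end{definition}

For instance, $U\mapsto\sO(U)\hten B$ is locally Banach for any real Banach dg algebra $B$, as we see by covering $U$ with relatively compact Stein open sets.

\begin{theorem}\label{twistorthm}
Let $X$ be a smooth proper complex variety and $Y$ a compact complex manifold.
\begin{enumerate}
\item\label{tw1} For every $\sB$, the functor $\per^{X,\Tw,\alg-\an}(\sB)\to\per^{X,\Tw,\an}(\sB)$ is fully faithful.

\item\label{tw2} If $\sB$ is locally Banach, there is a natural equivalence $\per^{X,\Tw,\sharp}(\sB)\simeq\per^{X,\Tw,\an}(\sB)$.

\item\label{tw3} Suppose in addition that $X$ has rapidly decreasing sections, or that each $\sB(U)_0$ satisfies a polynomial identity. Then the functor in (\ref{tw1}) is itself an equivalence.

\item\label{tw4} If $\sB$ is locally Banach, then the $\mathcal C^{\infty}$ twistor functor of $Y$ has a perfect cotangent complex at every $\sB(U)$-valued point, locally on $U$.
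\end{enumerate}
\end{theorem}
\begin{proof}
All the statements can be checked on standard objects $U$. The map of presheaves in (\ref{tw1}) is a base change of $H^{\alg}(\tilde U)\to H^{\an}(\tilde U)$, which is fully faithful by Corollary \ref{Hodcor}. Hypersheafification preserves full faithfulness, proving (\ref{tw1}).

Now let $\sB$ be locally Banach, with factorisations $\sB(U)\to B_i\to\sB(U_i)$. Replacing $B_i$ by the closure of the image of $\sB(U)$, we may assume that it is a complex algebra with $\lambda$ central. Every object of $H^{\an}(U)$ becomes algebraic over $B_i$ by Corollary \ref{Hodcor}, hence also over $\sB(U_i)$. So $H^{\alg}\to H^{\an}$ is an equivalence on hypersheafifications.

For standard $U$ we have $\tilde U=U\sqcup U^o$ and $U^o_{\Cx}=U^o\sqcup U^o$, where the second components carry the conjugate complex structure. On the second component the Hodge parameter is invertible, so $H^{\an}\to\beta$ is an equivalence there. For $H=H^{\an}$, the fibre product \eqref{glueeq} thus reduces to the first component of $H(\tilde U)$, whether we hypersheafify before or after gluing. With the previous paragraph, this proves (\ref{tw2}).

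Under the hypotheses of (\ref{tw3}), Theorem \ref{RHthm} applies to the conjugate of the algebra $\sB(U^o)$. Hence $H^{\alg}\to\beta$ is also an equivalence on the second component, before any hypersheafification. The presheaf \eqref{glueeq} for $H^{\alg}$ is then just $U\mapsto H^{\alg}(U)$ on standard objects, and (\ref{tw3}) follows.

For (\ref{tw4}), after passing to a cover we may assume that the point is induced from an object $\sN$ over a Banach dg algebra $B\to\sB(U)$. Write $(-)^{\hat e}$ for the completed tensor product of an algebra with its opposite, with the two copies of $\lambda$ identified. By \cite[Theorem 5.51(2)]{Pri}, we must show that the endomorphism complex of $\sN$ with coefficients in the bimodule $M:=\sB(U)^{\hat e}$ is a perfect $\sB(U)^{\hat e}$-module. It is a retract of the corresponding complex for $\sN\oplus\sN[1]$, which by Lemma \ref{normalformlemma} has the form
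\[
 (\End(V)\ten A^{\bullet}(Y,M),\ \lambda\pd+\db+\delta+[\mu,-]).
\]
Filter this by holomorphic form degree. Each of the finitely many graded pieces is a complex $C(M)$ as in Lemma \ref{ellipticlemma}, for the Banach dg algebra $B^{\hat e}$ and the graded space $\End(V)$. It is thus quasi-isomorphic to $C(B^{\hat e})\ten_{B^{\hat e}}\sB(U)^{\hat e}$, which is perfect.
\end{proof}

\begin{remark}
Some boundedness condition on the coefficients is needed at $\lambda=0$, even for commutative algebras and simply connected $X$. By \cite[Remark 5.29]{Pri}, the line bundle $\prod_m\sO(m)$ on $\bP^1$ with coefficients in $\Cx^{\mathbb Z}$ is not algebraic. With the zero Higgs field, it gives a non-algebraic point of the Dolbeault functor. By Theorem \ref{RHthm}(\ref{RH1}), the de Rham functor has no such commutative points.
\end{remark}

\end{document}
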